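\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title[A curvature restriction along the leaves of Levi-flats in $\C\PP^2$]
{A curvature restriction along the leaves of Levi-flat real hypersurfaces in the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\Ric{\mathrm{Ric}}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

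\begin{abstract}
Adachi and Brinkschulte proved that a closed Levi-flat real hypersurface in $\C\PP^2$, if there is one,
has a point where its totally real Ricci curvature is at most $-4$.
We show that every leaf of the Levi foliation has a point where this curvature is less than $-22-\varepsilon_0$,
with a universal constant $\varepsilon_0>0$.
The mean of the curvature with respect to any harmonic measure is at most $-22$,
and in the real-analytic case it is at most $-22-2(d-4)^2/(d-1)$, where $d$ is the degree of the foliation.
The number $-22$ comes from a Bonnet--Myers type estimate that is sharp for K\"ahler--Einstein surfaces;
the gap $\varepsilon_0$ comes from the rigidity of holomorphic curves in $\C\PP^2$.
\end{abstract}

\maketitle

\section{Introduction}

It is conjectured that $\C\PP^n$, $n\geq 2$, contains no smooth closed Levi-flat real hypersurface.
The problem grew out of the work of Camacho, Lins Neto and Sad \cite{CLS} and of Cerveau \cite{Ce}
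on minimal sets of holomorphic foliations.
For $n\geq 3$ it was solved by Lins Neto \cite{L} for real-analytic hypersurfaces and by Siu \cite{Si} for smooth ones.
For $n=2$ it is unsolved, even in the real-analytic category; see the survey \cite{Sh}.

One can still ask how such a hypersurface $M\subset\C\PP^2$ would have to be curved.
Give $\C\PP^2$ the Fubini--Study metric of holomorphic sectional curvature $4$,
let $\nu$ be a unit normal of $M$, and put $\xi=-J\nu$.
The function $\Ric^M(\xi,\xi)$ is called the \emph{totally real Ricci curvature} of $M$.
Bejancu and Deshmukh \cite{BD} showed that it takes a negative value.
The strongest restriction known to us is the following one,
obtained from a finiteness theorem for $L^2$ holomorphic $2$-forms on the complement of $M$.

\begin{Theorem*}[Adachi--Brinkschulte \cite{AB}]
Every oriented closed Levi-flat real hypersurface $M\subset\C\PP^2$ of class $\mathcal C^2$
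has a point where $\Ric^M(\xi,\xi)\leq -4$.
\end{Theorem*}

In this paper we lower the constant to below $-22$, and we find the required point on each leaf.

\begin{MainTheorem}
There is a universal constant $\varepsilon_0>0$ with the following property.
If $M\subset\C\PP^2$ is a closed Levi-flat real hypersurface of class $\mathcal C^2$,
then every leaf of its Levi foliation contains a point where
\[
\Ric^M(\xi,\xi)<-22-\varepsilon_0 .
\]
The same holds for every complete leaf of an immersed, not necessarily closed,
Levi-flat real hypersurface of class $\mathcal C^2$ in $\C\PP^2$.
\end{MainTheorem}

Two explicit estimates accompany this theorem.
First, for $R\geq\pi/\sqrt6$, every closed intrinsic disc of radius $R$ in a complete leaf contains a point where
\[
\Ric^M(\xi,\xi)\leq 2-4\bigl(\sqrt6-\pi/R\bigr)^2
\]
(Corollary \ref{discs}). Thus the value $-4$ is already reached or passed in each such disc of radius $2\pi/\sqrt6$.
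Second, if $M$ is closed, then the mean of $\Ric^M(\xi,\xi)$ with respect to any harmonic measure is at most $-22$
(Theorem \ref{mean}). For real-analytic $M$ the bound on the mean becomes
\[
-22-\frac{2(d-4)^2}{d-1},
\]
where $d$ is the degree of the holomorphic foliation that extends the Levi foliation (Corollary \ref{degree}).

The constant $\varepsilon_0$ is obtained by compactness, and we do not compute it.
We do not settle the conjecture either.
In fact, the bound for complete leaves cannot be pushed to $-\infty$ (Proposition \ref{limit}).

\medskip

Let us outline the proof.
We work on a single leaf and make no use of the complement of $M$.
Let $e^{-\psi}$ be the infinitesimal distance from this leaf to its neighbors, and let $K$ be its Gaussian curvature.
Two local identities, both going back to \cite{AB}, read
\[
\Ric^M(\xi,\xi)=2-|\nabla\psi|^2,\qquad K+\Delta\psi=6 .
\]
The second one says that the conformal metric $e^{-2\psi}g$ is positively curved.
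The second variation of its length then forces $\sup|\nabla\psi|^2\geq24$ (Theorem \ref{myers}).
This way of using a conformal change is familiar from the theory of stable minimal surfaces \cite{F}.
To go beyond $24$, we compare the induced metric with the Poincar\'e metric of curvature $-6$.
If $\sup|\nabla\psi|^2$ were close to $24$, the two metrics would be close on average.
A normal family argument would then produce a piece of the hyperbolic plane
immersed holomorphically and isometrically in $\C\PP^2$, which Calabi \cite{Cal} showed to be impossible.

\medskip

Notation is fixed in \S\ref{sect:prelim}, and the two identities are derived in \S\ref{sect:identities}.
The estimate on discs is proved in \S\ref{sect:myers}, and the estimate in the mean in \S\ref{sect:mean}.
Section \ref{sect:uniform} contains the uniform bounds for the Poincar\'e metric
that are needed for the proof of the Main Theorem in \S\ref{sect:proof}.
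Appendix \ref{sect:examples} gives two examples that mark the limits of the method.

\section{Preliminaries}
\label{sect:prelim}

\subsection{K\"ahler surfaces}

Let $(X,J,g)$ be a K\"ahler surface with curvature tensor $R^X$.
In holomorphic coordinates we write $g=\sum g_{j\bar k}\,dz_j\,d\ol z_k$,
so that $|\pa/\pa x_j|^2=g_{j\bar j}$, and we put $G=(g_{j\bar k})$.
The Ricci tensor $\Ric^X$ corresponds in the same way to the matrix $(-2\,\pa_j\pa_{\bar k}\log\det G)$.
For complex lines $\sigma_1,\sigma_2$ containing unit vectors $e_1,e_2$, the bisectional curvature is
\[
H(\sigma_1,\sigma_2)=g(R^X(e_1,e_2)e_2,e_1)+g(R^X(Je_1,e_2)e_2,Je_1).
\]
On $\C\PP^2$ we take $g_{j\bar k}=\pa_j\pa_{\bar k}\log(1+|z_1|^2+|z_2|^2)$, which is the normalization of \cite{AB}.
Then $\Ric^X=6g$, and $H=2$ on orthogonal complex lines.
By Gauss' equation, holomorphic curves in $\C\PP^2$ have Gaussian curvature at most $4$.

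\subsection{Levi-flat real hypersurfaces}

Let $M$ be a real hypersurface of class $\mathcal C^2$ immersed in $X$.
Choose locally a unit normal $\nu$, and let $\xi=-J\nu$.
Write $\sigma_T=TM\cap JTM$, let $\sigma_N$ be the plane spanned by $\xi$ and $\nu$,
and let $A$ be the shape operator, that is, minus the covariant derivative of $\nu$.
For a unit vector $e\in\sigma_T$, Gauss' equation gives
\begin{equation}\label{gauss}
\Ric^M(\xi,\xi)=H(\sigma_T,\sigma_N)+\sum_{e'\in\{e,Je\}}\bigl(g(Ae',e')\,g(A\xi,\xi)-g(Ae',\xi)^2\bigr).
\end{equation}
When $M$ is only of class $\mathcal C^2$, this formula is the meaning of the left-hand side.
It does not depend on the sign of $\nu$, so no orientation is needed.

We call $M$ \emph{Levi-flat} if $\sigma_T$ is integrable, and we assume this from now on.
The leaves of the resulting \emph{Levi foliation} are holomorphic curves.
In particular they are minimal, so $A$ has trace zero on $\sigma_T$.
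We denote by $\nabla$, $\Delta=\operatorname{div}\nabla$, $K$ and $dA$
the gradient, Laplacian, Gaussian curvature and area element of the leaves for the metric induced by $g$.
A leaf is \emph{complete} if this metric is complete on it.
If $M$ is \emph{closed}, that is, compact without boundary, then all leaves are complete.

\subsection{The function $\psi$}

By Frobenius' theorem, $M$ has local $\mathcal C^1$ parametrizations
\[
\varphi(\zeta,t)=(\zeta,w(\zeta,t)),\qquad (\zeta,t)\in\C\times\R,
\]
in suitable holomorphic coordinates of $X$, where $w$ is holomorphic in $\zeta$ and the plaques are given by $t=\text{const}$.
The derivative $w_t$ has no zeros.
By Cauchy's formula it is holomorphic in $\zeta$,
and all $\zeta$-derivatives of $w$ and $w_t$ are continuous in $(\zeta,t)$.

Let $h>0$ be the length of the component of $\varphi_t=\pa\varphi/\pa t$ orthogonal to $\sigma_T$, and put
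\[
\psi=-\log h .
\]
A change of parametrization multiplies $h$ by a function of $t$ alone.
Hence $\nabla\psi$ and $\Delta\psi$ are well defined and continuous on $M$.
On the universal cover of a leaf, the local functions $\psi$ glue, after addition of constants,
to a smooth function that we again call $\psi$.
The infinitesimal holonomy form $\alpha$ of \cite{AB} is the leafwise $(1,0)$-form $-\pa\psi$.

\section{Two identities along the leaves}
\label{sect:identities}

The first identity below is \cite[Proposition 3.1]{AB}.
The second is the metric form of the adjunction formula for Levi-flats; compare \cite{De} and \cite[Appendix A]{AB}.
We prove both, since the constants matter.

\begin{Proposition}\label{identities}
On a Levi-flat real hypersurface of class $\mathcal C^2$ in a K\"ahler surface,
\begin{align}
\Ric^M(\xi,\xi)&=H(\sigma_T,\sigma_N)-|\nabla\psi|^2,\label{id1}\\
K+\Delta\psi&=\Ric^X(e,e),\label{id2}
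\end{align}
where $e\in\sigma_T$ is any unit vector.
\end{Proposition}

\begin{proof}
Along a plaque, $\varphi_t$ is the holomorphic section $w_t\,\pa/\pa z_2$ of the tangent bundle of $X$.
Its normal component $Y$ is therefore a holomorphic section of the normal bundle of the plaque.
In terms of the normal connection $D$, this means $D_{Je}Y=JD_eY$.
Since $\varphi_t$ is tangent to $M$, we may choose the sign of $\nu$ so that $Y=h\xi$. Then
\[
D_eY=e(h)\,\xi+h\,g(Ae,\xi)\,\nu .
\]
The $\xi$-component of $D_{Je}Y=JD_eY$ is $(Je)(h)=-h\,g(Ae,\xi)$, that is, $g(Ae,\xi)=(Je)(\psi)$.
Substituting this into \eqref{gauss} and using that $A$ has trace zero on $\sigma_T$, we get \eqref{id1}.

Write the metric of the plaque as $\lambda|d\zeta|^2$.
The hermitian Gram determinant of $\varphi_\zeta$ and $\varphi_t$ can be computed in two ways, which gives
\[
\lambda h^2=|w_t|^2\det G .
\]
Apply $-\frac12\Delta\log$ to both sides.
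We have $-\frac12\Delta\log\lambda=K$ and $-\frac12\Delta\log\det G=\Ric^X(e,e)$, and $\log|w_t|$ is harmonic.
This proves \eqref{id2}.
\end{proof}

In $\C\PP^2$, where $K\leq4$, we obtain
\begin{equation}\label{cp2}
\Ric^M(\xi,\xi)=2-|\nabla\psi|^2,\qquad K+\Delta\psi=6,\qquad \Delta\psi\geq2 .
\end{equation}
The last inequality has the following consequence.

\begin{Lemma}\label{poincare}
Let $\Sigma$ be a Riemann surface with the metric induced by a holomorphic immersion into $\C\PP^2$.
Suppose that a smooth function $\psi$ on $\Sigma$ satisfies $K+\Delta\psi=6$ and $|\nabla\psi|\leq b$. Then
\begin{equation}\label{poinc}
\int_\Sigma\eta^2\,dA\leq b^2\int_\Sigma|\nabla\eta|^2\,dA
\qquad\text{for all }\eta\in\mathcal C^\infty_c(\Sigma,\R).
\end{equation}
In particular, $\Sigma$ is biholomorphic neither to $\C\PP^1$ nor to $\C$.
\end{Lemma}

\begin{proof}
With $L^2$ norms on $\Sigma$, we have
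\[
2\|\eta\|^2\leq\int\eta^2\Delta\psi\,dA=-2\int\eta\,\langle\nabla\eta,\nabla\psi\rangle\,dA\leq2b\,\|\eta\|\,\|\nabla\eta\| .
\]
This is \eqref{poinc}. The Dirichlet integral is conformally invariant.
On $\C\PP^1$ and on $\C$ it can be made arbitrarily small by functions $\eta$ that equal $1$ on a fixed disc,
which is incompatible with \eqref{poinc}.
\end{proof}

\section{A Bonnet--Myers type estimate}
\label{sect:myers}

In this section $X$ is an arbitrary K\"ahler surface.

\begin{Theorem}\label{myers}
Let $M$ be a Levi-flat real hypersurface of class $\mathcal C^2$ immersed in $X$,
and let $L$ be a complete leaf that is not biholomorphic to $\C\PP^1$.
Suppose that $\Ric^X(e,e)\geq c>0$ for all unit vectors $e$ tangent to $L$.
Then, for $R\geq\pi/\sqrt c$, every closed intrinsic disc of radius $R$ in $L$ contains a point where
\[
H(\sigma_T,\sigma_N)-\Ric^M(\xi,\xi)\geq4\bigl(\sqrt c-\pi/R\bigr)^2 .
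\]
\end{Theorem}

\begin{proof}
The universal cover $\wt L$ is complete and non-compact.
Let $B\subset\wt L$ be the closed disc of radius $R$ about a lift $p$ of the given center.
It is compact, it projects onto the given disc, and the set $S$ of points at distance $R$ from $p$ is not empty.
Put $b=\max_B|\nabla\psi|$. By \eqref{id1}, we must show that $b\geq2(\sqrt c-\pi/R)$.

The metric $\wt g=e^{-2\psi}g$ on $\wt L$ has Gaussian curvature
\begin{equation}\label{conformal}
\wt K=e^{2\psi}(K+\Delta\psi),
\end{equation}
which is at least $c\,e^{2\psi}$ by \eqref{id2}.
Among the paths in $B$ from $p$ to $S$, choose one of least $\wt g$-length.
It meets $S$ only at its endpoint, so it is a $\wt g$-geodesic,
and it minimizes length under variations supported away from its ends.
Parametrize it by $g$-arclength $s\in[0,l]$, and note that $l\geq R$.
The element of $\wt g$-arclength is $e^{-\psi}ds$.
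Therefore the second variation formula and \eqref{conformal} give
\[
\int_0^l e^{\psi}\bigl(f'^2-cf^2\bigr)\,ds\geq0\qquad\text{for all }f\in\mathcal C_c^\infty((0,l),\R).
\]
Substitute $f=e^{-\psi/2}\chi$. With $L^2$ norms on $(0,l)$, we find
\[
\sqrt c\,\|\chi\|\leq\bigl\|\chi'-\tfrac12\psi'\chi\bigr\|\leq\|\chi'\|+\tfrac b2\|\chi\| .
\]
The infimum of $\|\chi'\|/\|\chi\|$ is $\pi/l\leq\pi/R$, and the claim follows.
\end{proof}

In $\C\PP^2$ no leaf is a sphere, since $\Delta\psi\geq2$ by \eqref{cp2}.
Taking $c=6$ and $H(\sigma_T,\sigma_N)=2$, we obtain the following.

\begin{Corollary}\label{discs}
Let $L$ be a complete leaf of a Levi-flat real hypersurface $M$ of class $\mathcal C^2$ immersed in $\C\PP^2$.
For $R\geq\pi/\sqrt6$, every closed intrinsic disc of radius $R$ in $L$ contains a point where
$\Ric^M(\xi,\xi)\leq2-4(\sqrt6-\pi/R)^2$.
In particular, $\inf_L\Ric^M(\xi,\xi)\leq-22$.
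\end{Corollary}

\begin{Remark}
The factor $4$ in Theorem \ref{myers} reflects a known threshold in the spectral theory of surfaces.
For $a>0$ we have
\[
(-\Delta+aK)e^{-a\psi}=a\bigl(K+\Delta\psi-a|\nabla\psi|^2\bigr)e^{-a\psi}.
\]
So if $\sup|\nabla\psi|^2<4c$, then $-\Delta+aK$ has a positive lower bound on $\wt L$ for some $a>1/4$.
The role of the value $1/4$ was brought out by Kawai \cite{Kaw} and Castillon \cite{Cas};
see \cite{BC}, and \cite{AX} for spectral Bonnet--Myers theorems in general.
Minimizing length in a conformal metric is a device of Fischer-Colbrie \cite{F}.
What is new here is the application to the leaves of a Levi-flat.
\end{Remark}

\section{An integral inequality for harmonic measures}
\label{sect:mean}

Throughout this section, $M$ is a closed Levi-flat real hypersurface of class $\mathcal C^2$ in $\C\PP^2$.
The results are not needed for the Main Theorem.

\subsection{Harmonic measures}

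Call a function or a leafwise vector field on $M$ \emph{regular}
if it is smooth along the leaves and all its leafwise derivatives are continuous on $M$.
A probability measure $\mu$ on $M$ is \emph{harmonic} if $\int\Delta f\,d\mu=0$ for all regular functions $f$.
We use the following facts from Garnett's theory \cite{G}, \cite{Can2}.
Harmonic measures exist, and in a foliation chart each of them has the form
\[
\mu=\tau(\zeta,t)\,dA\,dm(t),
\]
where $m$ is a measure on the transversal and $\tau(\cdot,t)$ is a positive harmonic function for $m$-almost every $t$.
On overlaps, the densities $\tau$ differ by factors that are constant on plaques.
Hence $\nabla\log\tau$ is well defined $\mu$-almost everywhere,
and $\tau$ continues to a positive harmonic function on the universal cover of almost every leaf.
A partition of unity and integration by parts on the plaques give
\begin{equation}\label{div}
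\int_M\operatorname{div}V\,d\mu=-\int_M\langle V,\nabla\log\tau\rangle\,d\mu
\end{equation}
for every regular leafwise vector field $V$.

\subsection{The mean of the totally real Ricci curvature}

\begin{Theorem}\label{mean}
Let $\mu$ be a harmonic measure on $M$, and put $k=-\int_MK\,d\mu$. Then $k>0$ and
\[
\int_M\Ric^M(\xi,\xi)\,d\mu\leq-22-\frac{(k-6)^2}{k}.
\]
\end{Theorem}

\begin{proof}
Since $\nabla\psi$ is bounded on $M$, Lemma \ref{poincare} shows that all leaves are covered by the unit disc.
Write their Poincar\'e metric of curvature $-1$ as $e^{2v}g$.
Candel's uniformization theorem \cite{Can1} says that, on a compact lamination all of whose leaves are hyperbolic,
the function $v$ is regular.
Integrating the curvature equation $K=\Delta v-e^{2v}$, we get
\[
k=\int_Me^{2v}\,d\mu>0 .
\]
By Harnack's inequality, the logarithm of a positive harmonic function on the unit disc
has gradient of length at most $1$ in the Poincar\'e metric.
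Thus $|\nabla\log\tau|^2\leq e^{2v}$ almost everywhere, and
\begin{equation}\label{entropy}
\int_M|\nabla\log\tau|^2\,d\mu\leq k .
\end{equation}
Now apply \eqref{div} to the regular vector field $V=\nabla\psi$. By \eqref{cp2} and \eqref{entropy},
\[
6+k=\int_M\Delta\psi\,d\mu=-\int_M\langle\nabla\psi,\nabla\log\tau\rangle\,d\mu
\leq\Bigl(k\int_M|\nabla\psi|^2\,d\mu\Bigr)^{1/2}.
\]
Hence $\int|\nabla\psi|^2d\mu\geq(6+k)^2/k=24+(k-6)^2/k$, and we conclude by \eqref{cp2}.
\end{proof}

If $M$ is real-analytic, then its Levi foliation extends to a holomorphic foliation of $\C\PP^2$
with finitely many singular points, none of which lies on $M$ (Lins Neto \cite{L}).
Let $d$ be the degree of this foliation.

\begin{Corollary}\label{degree}
If $M$ is real-analytic, then $d\geq2$, and every harmonic measure $\mu$ satisfies
\[
\int_M\Ric^M(\xi,\xi)\,d\mu\leq-22-\frac{2(d-4)^2}{d-1}=-2d-8-\frac{18}{d-1}.
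\]
\end{Corollary}

\begin{proof}
The foliation is defined by a holomorphic section $Z$ of $T\C\PP^2\otimes\mathcal O(d-1)$ that has no zeros on $M$.
Measure $Z$ with the Fubini--Study metrics.
In an affine chart, $|Z|^2=|Z_0|^2(1+|z|^2)^{1-d}$, where $Z_0$ is a holomorphic vector field tangent to the leaves.
Along a leaf, $\Delta\log|Z_0|=-K$ and $\Delta\log(1+|z|^2)=4$.
Thus $\Delta\log|Z|=-K-2(d-1)$ on $M$.
Integration against $\mu$ gives $k=2(d-1)$, and Theorem \ref{mean} applies.
\end{proof}

\begin{Remark}
The ingredients of this section are known.
Up to normalization, the left-hand side of \eqref{entropy} is Kaimanovich's entropy \cite{Kai},
and $-\int\Delta\psi\,d\mu$ is the Lyapunov exponent.
Deroin \cite{De} used harmonic currents and adjunction to exclude Levi-flats in $\C\PP^2$
whose harmonic current has a density bounded from above and below.
For the Lyapunov exponent in terms of the degree, see \cite{DD}.
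In \cite{DDK}, the entropy bound and this exponent yield the bound $(d-1)/(d+2)$ for the transverse dimension of harmonic currents.
We have combined the same two quantities in a different way, through the Cauchy--Schwarz inequality.
\end{Remark}

\section{Comparison with the Poincar\'e metric}
\label{sect:uniform}

Let $\HH=\{z=x+iy: y>0\}$ carry the metric
\[
\rho=\frac{|dz|^2}{6y^2}
\]
of curvature $-6$.
We call $(f,\psi)$ an \emph{admissible pair} if $f:\HH\to\C\PP^2$ is a holomorphic immersion such that $f^*g$ is complete,
and $\psi$ is a smooth function on $\HH$ such that
\[
K+\Delta\psi=6,\qquad|\nabla\psi|\leq5
\]
with respect to $f^*g$. For such a pair we define $u$ by
\[
f^*g=e^{2u}\rho .
\]
The maps $z\mapsto az+a'$, with $a>0$ and $a'\in\R$, are isometries of $\rho$ and act transitively on $\HH$.
Composition with any of them takes admissible pairs to admissible pairs.

\subsection{Uniform bounds}

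We need two standard results.
The first is the reparametrization lemma of Zalcman and Brody \cite{Z}, \cite{Bro}:

\smallskip
\emph{If a family of holomorphic maps from a plane domain to $\C\PP^2$ is not normal,
then there are maps $f_n$ in the family, points $z_n$ converging in the domain, and positive numbers $r_n\to0$
such that $f_n(z_n+r_nz)$ converges locally uniformly on $\C$ to a non-constant holomorphic map.}
\smallskip

The second is the gradient estimate of Cheng and Yau \cite{CY}:

\smallskip
\emph{There is an absolute constant $C$ such that,
if $P$ is a positive harmonic function on a relatively compact geodesic disc of radius $r$ and of non-negative curvature
in a Riemannian surface, then $|\nabla\log P|\leq C/r$ at the center.}

\begin{Proposition}\label{bounds}
The maps $f$ that occur in admissible pairs form a normal family.
There is a universal constant $C_0$ such that $|u|\leq C_0$ on $\HH$ for all admissible pairs.
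\end{Proposition}

\begin{proof}
By Lemma \ref{poincare}, all these maps satisfy \eqref{poinc} with $b=5$.
Here the left-hand side is the integral of $\eta^2$ against the pull-back of the K\"ahler form,
and the right-hand side can be computed in the Euclidean metric.
In this form the inequality is invariant under conformal changes of the variable,
and it passes to locally uniform limits of holomorphic maps.
If the family were not normal, the reparametrization lemma would give a non-constant holomorphic map $\C\to\C\PP^2$
satisfying it. This is impossible, by the cut-off argument in the proof of Lemma \ref{poincare}.

Normality bounds the derivatives at the point $i$, so $u(i)$ has a universal upper bound.
By transitivity, the same bound holds at every point of $\HH$.

For the lower bound, fix $p\in\HH$ and add a constant to $\psi$ so that $\psi(p)=0$.
By \eqref{conformal}, the metric $\wt g=e^{-2\psi}f^*g$ has positive curvature.
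The closed $f^*g$-disc $B$ of radius $1$ about $p$ is compact, and $|\psi|\leq5$ on it.
Hence the $\wt g$-disc of radius $e^{-5}$ about $p$ lies in $B$ and is relatively compact.
The function $y$ is positive, and it is harmonic for every conformal metric.
Since $\wt g=e^{2u}\rho$ at $p$ and $|d\log y|_\rho=\sqrt6$, the Cheng--Yau estimate gives
\[
\sqrt6\,e^{-u(p)}=|d\log y|_{\wt g}(p)\leq Ce^5 . \qedhere
\]
\end{proof}

\subsection{Rigidity}

The next statement is a uniform version of a special case of Calabi's theorem \cite{Cal},
according to which a complex hyperbolic space admits no local K\"ahler immersion into a finite-dimensional projective space.
We include the short argument.

\begin{Proposition}\label{calabi}
Let $Q=\{0\leq x\leq1,\ 1\leq y\leq2\}$. There is a universal constant $\delta>0$ such that every admissible pair satisfies
\[
\int_Q(e^u-1)^2\,\frac{dx\,dy}{y}\geq\delta .
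\]
\end{Proposition}

\begin{proof}
Suppose that the integral tends to $0$ along a sequence of admissible pairs.
By Proposition \ref{bounds}, a subsequence of the maps converges locally uniformly, together with its derivatives,
to a holomorphic map $f$. This map satisfies $f^*g=\rho$ on $Q$.

Identify $\HH$ with the unit disc so that an interior point of $Q$ goes to $0$.
Then $\rho=\frac23(1-|z|^2)^{-2}|dz|^2$.
Near $0$, lift $f$ to a holomorphic map $F$ with values in $\C^3\setminus\{0\}$.
The equality $f^*g=\rho$ says that $\log|F|^2+\frac23\log(1-|z|^2)$ is harmonic.
After multiplying $F$ by a holomorphic function without zeros, we therefore have
\[
|F(z)|^2=(1-|z|^2)^{-2/3}=\sum_{n\geq0}c_n|z|^{2n},\qquad c_n>0\ \text{ for all }n.
\]
Write $F=\sum a_nz^n$ and compare the coefficients of $z^m\ol z^n$.
We find that the vectors $a_n\in\C^3$ are all non-zero and mutually orthogonal, which is absurd.
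\end{proof}

\section{Proof of the Main Theorem}
\label{sect:proof}

The remaining step is a lower bound for $\sup|\nabla\psi|$ in terms of the constants $C_0$ and $\delta$ of \S\ref{sect:uniform}.

\begin{Proposition}\label{gap}
Every admissible pair satisfies $\sup|\nabla\psi|\geq\theta_0\sqrt{24}$, where
\[
\theta_0=1+\frac{\delta}{6e^{C_0}\log2}.
\]
\end{Proposition}

\begin{proof}
Put $\theta=\sup|\nabla\psi|/\sqrt{24}$, and let $\nabla_0$ and $\Delta_0$ be the Euclidean gradient and Laplacian on $\HH$.
We have
\[
K=e^{-2u}\bigl(-6-6y^2\Delta_0u\bigr),\qquad\Delta\psi=6y^2e^{-2u}\Delta_0\psi .
\]
So the equation $K+\Delta\psi=6$ and the definition of $\theta$ give
\begin{equation}\label{halfplane}
\Delta_0(\psi-u)=\frac{1+e^{2u}}{y^2},\qquad|\nabla_0\psi|\leq\frac{2\theta e^u}{y}.
\end{equation}

We test this equation against a truncation of the harmonic function $y$.
Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[0,1]$ and is supported in $[-1,2]$.
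For each integer $N\geq1$, choose a smooth function $\beta_N:(0,\infty)\to[0,1]$
that equals $1$ on $[2^{-N},1]$ and is supported in $[2^{-N-1},2]$,
with $y|\beta_N'|$ and $y^2|\beta_N''|$ bounded independently of $N$. Set
\[
\eta=y\,\chi(x)\beta_N(y),\qquad dm_N=\chi(x)\beta_N(y)\,\frac{dx\,dy}{y}.
\]
Then
\[
\frac{|\nabla_0\eta|}{y}\leq\frac{\chi\beta_N}{y}+\bigl(|\chi'|\beta_N+\chi|\beta_N'|\bigr),
\qquad
\Delta_0\eta=y\chi''\beta_N+\chi\,(2\beta_N'+y\beta_N'').
\]
The derivatives of $\beta_N$ are supported in two dyadic intervals.
Hence the functions $|\chi'|\beta_N+\chi|\beta_N'|$ and $\Delta_0\eta$ are bounded in $L^1(dx\,dy)$ independently of $N$.
Multiply the equation in \eqref{halfplane} by $\eta$ and integrate by parts. Using $|u|\leq C_0$, we obtain
\begin{align*}
\int(1+e^{2u})\,dm_N
&=-\int\langle\nabla_0\eta,\nabla_0\psi\rangle\,dx\,dy-\int u\,\Delta_0\eta\,dx\,dy\\
&\leq2\theta\int e^u\,dm_N+C_1,
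\end{align*}
where $C_1$ does not depend on $N$. Equivalently,
\begin{equation}\label{defect}
\int(e^u-1)^2\,dm_N\leq2(\theta-1)\int e^u\,dm_N+C_1 .
\end{equation}

The rectangle $[0,1]\times[2^{-N},1]$, on which $\chi\beta_N=1$, is tiled by the squares
\[
Q_{j,n}=2^{-j}(Q+n),\qquad1\leq j\leq N,\quad0\leq n<2^j .
\]
The map $z\mapsto2^{-j}(z+n)$ preserves $\rho$ and multiplies the measure $dx\,dy/y$ by $2^{-j}$.
Applying Proposition \ref{calabi} to the composition of $(f,\psi)$ with this map, we get
\[
\int_{Q_{j,n}}(e^u-1)^2\,\frac{dx\,dy}{y}\geq2^{-j}\delta .
\]
So the left-hand side of \eqref{defect} is at least $N\delta$.
Since $C_1$ is independent of $N$, this forces $\theta>1$.
The total mass of $m_N$ is at most $3(N+2)\log2$, and therefore
\[
N\delta\leq6(\theta-1)\,e^{C_0}(N+2)\log2+C_1 .
\]
Dividing by $N$ and letting $N\to\infty$, we find $\theta\geq\theta_0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
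Choose $\varepsilon_0\in(0,1)$ with $24+\varepsilon_0<24\theta_0^2$.
Leaves of closed hypersurfaces are complete, so it is enough to prove the second assertion.
Let $L$ be a complete leaf, and suppose that $\Ric^M(\xi,\xi)\geq-22-\varepsilon_0$ on all of $L$.
By \eqref{cp2}, the function $\psi$ on the universal cover $\wt L$ satisfies
\[
K+\Delta\psi=6,\qquad|\nabla\psi|^2\leq24+\varepsilon_0<25 .
\]
By Lemma \ref{poincare} and the uniformization theorem, $\wt L$ is biholomorphic to $\HH$.
The map $\HH\simeq\wt L\to\C\PP^2$ and the function $\psi$ thus form an admissible pair.
Proposition \ref{gap} gives $\sup|\nabla\psi|^2\geq24\theta_0^2>24+\varepsilon_0$, a contradiction.
\end{proof}

\appendix
\section{The limits of the method}
\label{sect:examples}

Letting $R\to\infty$ in Theorem \ref{myers} gives $\sup_L\bigl(H(\sigma_T,\sigma_N)-\Ric^M(\xi,\xi)\bigr)\geq4c$.
Our first example shows that this is sharp.
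So the gap $\varepsilon_0$ is not a consequence of the Einstein condition alone.

\begin{Proposition}\label{sharp}
For every $c>0$ there are a non-compact K\"ahler surface $X$ with $\Ric^X=cg$
and a real-analytic Levi-flat real hypersurface $M\subset X$, all of whose leaves are complete hyperbolic planes, such that
\[
H(\sigma_T,\sigma_N)-\Ric^M(\xi,\xi)\equiv4c .
\]
\end{Proposition}

\begin{proof}
Let $F(r)$ be the real-analytic solution near $r=0$ of
\[
\Bigl(\frac4c-6rF'\Bigr)F''-4F'^2=\frac{16}{c}\,e^{-cF/2},\qquad F(0)=F'(0)=0 .
\]
Then $F''(0)=4$. On $\HH\times\C$ write $y_j=\operatorname{Im}z_j$ and $r=y_1^2y_2$.
On the open set $X=\{|r|<r_0\}$, with $r_0$ small, consider the potential
\[
\Phi=-\frac4c\log y_1+F(r).
\]
Its complex Hessian is
\[
G=\frac14\begin{pmatrix}
y_1^{-2}\bigl(\frac4c+2rF'+4r^2F''\bigr)&2y_1(F'+rF'')\\[2pt]
2y_1(F'+rF'')&y_1^4F''
\end{pmatrix}.
\]
By the differential equation,
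\[
\det G=\frac{y_1^2}{16}\Bigl(\Bigl(\frac4c-6rF'\Bigr)F''-4F'^2\Bigr)=\frac1c\,e^{-c\Phi/2}.
\]
So for small $r_0$ the matrix $G$ is positive definite and defines a K\"ahler metric with $\Ric^X=cg$.

On $M=\{y_2=0\}$, the matrix $G$ is diagonal with entries $1/(cy_1^2)$ and $y_1^4$.
The leaves $\HH\times\{t\}$ are therefore complete with curvature $-c$, and $\psi=-2\log y_1$.
Hence $|\nabla\psi|^2=4c$, and \eqref{id1} finishes the proof.
\end{proof}

The second example shows that $\varepsilon_0$ cannot be taken arbitrarily large in the second assertion of the Main Theorem.
A proof of the non-existence conjecture along these lines would therefore have to use more than the completeness of one leaf.

\begin{Proposition}\label{limit}
There is a real-analytic Levi-flat real hypersurface immersed in $\C\PP^2$
that has a complete leaf on which $\Ric^M(\xi,\xi)$ is bounded.
\end{Proposition}

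\begin{proof}
Let $f:\HH\to\Gamma$ be the universal covering of a smooth quartic $\Gamma\subset\C\PP^2$, and write $f^*g=e^{2u}\rho$.
Both $\rho$ and $u$ descend to the compact curve $\Gamma$.
For a suitable constant $a$, the equation $\Delta_\rho q=e^{2u}(6-K)-6a$ has a smooth solution $q$ on $\Gamma$.
Since $\Delta_\rho\log y=-6$, the function $\psi_1=q\circ f-a\log y$ on $\HH$ satisfies $K+\Delta\psi_1=6$.
Its gradient is bounded.

Lift $f$ to a holomorphic map $F:\HH\to\C^3\setminus\{0\}$.
As $F\wedge F'$ has no zeros and $\HH$ is Stein, there is a holomorphic map $V:\HH\to\C^3$ with $\det(F,F',V)=1$.
For any holomorphic function $E$ on $\HH$, the map
\[
(\zeta,t)\longmapsto\bigl[F(\zeta)+t\,e^{E(\zeta)}V(\zeta)\bigr]
\]
is a local biholomorphism on a neighborhood of $\HH\times\{0\}$ in $\HH\times\C$.
Its restriction to real $t$ is a Levi-flat immersion with the complete leaf $\HH\times\{0\}$.
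On this leaf $\psi=\psi_0-\operatorname{Re}E$, where $\psi_0$ is the function obtained for $E=0$.
By \eqref{cp2}, the difference $\psi_0-\psi_1$ is harmonic, so we can choose $E$ with $\psi=\psi_1$.
Then $\Ric^M(\xi,\xi)=2-|\nabla\psi_1|^2$ is bounded on the leaf.
\end{proof}

\begin{thebibliography}{Can2}

\bibitem[AB]{AB} M. Adachi and J. Brinkschulte,
\emph{Curvature restrictions for Levi-flat real hypersurfaces in complex projective planes},
Ann. Inst. Fourier \textbf{65} (2015), 2547--2569.

\bibitem[AX]{AX} G. Antonelli and K. Xu,
\emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry},
arXiv:2405.08918.

\bibitem[BD]{BD} A. Bejancu and S. Deshmukh,
\emph{Real hypersurfaces of $CP^n$ with non-negative Ricci curvature},
Proc. Amer. Math. Soc. \textbf{124} (1996), 269--274.

\bibitem[BC]{BC} P. B\'erard and P. Castillon,
\emph{Inverse spectral positivity for surfaces},
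Rev. Mat. Iberoam. \textbf{30} (2014), 1237--1264.

\bibitem[Bro]{Bro} R. Brody,
\emph{Compact manifolds and hyperbolicity},
Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem[Cal]{Cal} E. Calabi,
\emph{Isometric imbedding of complex manifolds},
Ann. of Math. \textbf{58} (1953), 1--23.

\bibitem[CLS]{CLS} C. Camacho, A. Lins Neto and P. Sad,
\emph{Minimal sets of foliations on complex projective spaces},
Publ. Math. IH\'ES \textbf{68} (1988), 187--203.

\bibitem[Can1]{Can1} A. Candel,
\emph{Uniformization of surface laminations},
Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 489--516.

\bibitem[Can2]{Can2} A. Candel,
\emph{The harmonic measures of Lucy Garnett},
Adv. Math. \textbf{176} (2003), 187--247.

\bibitem[Cas]{Cas} P. Castillon,
\emph{An inverse spectral problem on surfaces},
Comment. Math. Helv. \textbf{81} (2006), 271--286.

\bibitem[Ce]{Ce} D. Cerveau,
\emph{Minimaux des feuilletages alg\'ebriques de $\C\PP(n)$},
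Ann. Inst. Fourier \textbf{43} (1993), 1535--1543.

\bibitem[CY]{CY} S. Y. Cheng and S. T. Yau,
\emph{Differential equations on Riemannian manifolds and their geometric applications},
Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[De]{De} B. Deroin,
\emph{Hypersurfaces Levi-plates immerg\'ees dans les surfaces complexes de courbure positive},
Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 57--75.

\bibitem[DD]{DD} B. Deroin and C. Dupont,
\emph{Topology and dynamics of Levi-flats in surfaces of general type},
arXiv:1203.6244.

\bibitem[DDK]{DDK} B. Deroin, C. Dupont and V. Kleptsyn,
\emph{The dimension of harmonic currents on foliated complex surfaces},
arXiv:2503.09152.

\bibitem[F]{F} D. Fischer-Colbrie,
\emph{On complete minimal surfaces with finite Morse index in three manifolds},
Invent. Math. \textbf{82} (1985), 121--132.

\bibitem[G]{G} L. Garnett,
\emph{Foliations, the ergodic theorem and Brownian motion},
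J. Funct. Anal. \textbf{51} (1983), 285--311.

\bibitem[Kai]{Kai} V. A. Kaimanovich,
\emph{Brownian motion on foliations: entropy, invariant measures, mixing},
Funct. Anal. Appl. \textbf{22} (1988), 326--328.

\bibitem[Kaw]{Kaw} S. Kawai,
\emph{Operator $\Delta-aK$ on surfaces},
Hokkaido Math. J. \textbf{17} (1988), 147--150.

\bibitem[L]{L} A. Lins Neto,
\emph{A note on projective Levi flats and minimal sets of algebraic foliations},
Ann. Inst. Fourier \textbf{49} (1999), 1369--1385.

\bibitem[Sh]{Sh} R. Shafikov,
\emph{Levi-flats in $\C\PP^n$: a survey for nonexperts},
J. Geom. Anal. \textbf{35} (2025), article 181.

\bibitem[Si]{Si} Y.-T. Siu,
\emph{Nonexistence of smooth Levi-flat hypersurfaces in complex projective spaces of dimension $\geq3$},
Ann. of Math. \textbf{151} (2000), 1217--1243.

\bibitem[Z]{Z} L. Zalcman,
\emph{A heuristic principle in complex function theory},
Amer. Math. Monthly \textbf{82} (1975), 813--817.

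\end{thebibliography}

\end{document}
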